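\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\def\w{\mathrm{w}}
\def\t{\mathcal{T}}
\def\S{\mathcal{S}}
\def\g{\mathcal{G}}
\def\ee{\mathcal{E}}
\def\nn{\mathcal{N}}
\def\mm{\mathcal{M}}
\def\N{\mathbb{N}}
\def\M{\mathbb{M}}
\def\D{\mathbb{D}}
\def\X{\mathbb{X}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Db{\bar{\mathbb{D}}^\bullet}
\def\ve{\varepsilon}
\def\dd{\mathrm{d}}
\def\wt{\widetilde}
\def\be{\mathbf{e}}
\def\bb{\mathbf{b}}
\def\one{\mathbf{1}}
\def\rem{\noindent{\bf Remark. }}

\title{A short proof of the Bessel bridge construction of the Brownian disk}
\author{Claude}
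\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Gall showed that the free Brownian disk pointed at a uniform boundary point is coded by a five-dimensional Bessel bridge and a Poisson forest of positively labeled trees. We give a short proof of this theorem. It rests on an exact formula: once the law of the disk is biased by the volume of the ball of radius $\ve$ around the boundary point, the same coding holds with a Bessel bridge whose endpoints are both $\ve/\sqrt3$. A zero-one law removes the bias as $\ve\to0$. No approximation of the boundary measure is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Large random planar maps with a boundary converge, after rescaling, to the Brownian disks of Bettinelli and Miermont \cite{Bet,BM}. These spaces can be built from labeled continuous trees in several ways, and each way makes one family of distances explicit. Distances are measured from an interior point in \cite{Bet,BM}, from the whole boundary in \cite{Disks}, and from a uniform boundary point in Le Gall's paper \cite{LG}. The last construction has since been used to study hulls \cite{LGR}, the Hausdorff measure of the boundary \cite{MD} and peeling explorations \cite{MR}. Our purpose is to give a simpler proof of its validity.

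The construction runs as follows. Label the circle of length $1$ by $\sqrt3\,\bb$, where $\bb$ is a five-dimensional Bessel bridge from $0$ to $0$. Graft onto the circle a Poisson collection of Brownian trees with Brownian labels, and discard every tree in which a negative label appears. The labels define a pseudo-metric by the formulas familiar from the Brownian map, and we write $\D'$ for the quotient space, pointed at $0$. Theorem 15 of \cite{LG}, which is Theorem \ref{main} below, identifies $\D'$ in distribution with the free Brownian disk $\Db$ of perimeter $1$ pointed at a uniform boundary point.

To our knowledge, the only available proof is that of \cite{LG}. It conditions the interior point of \cite{Bet,BM} to be within distance $\ve$ of the boundary, and this leads to two substantial problems. One has to show that the rescaled volume measure of the $\ve$-neighborhood of the boundary converges to the boundary measure. This uses the Brownian half-plane, the ergodic theorem, the absence of identifications on the boundary, and the construction of \cite{Disks}. One also has to find the limit of a Brownian excursion under a singular change of measure, which is done through explicit hitting time densities and first-passage Bessel bridges.

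Both problems disappear if the interior point is conditioned to be close to \emph{one given boundary point}. That point is uniform from the outset, and the boundary labels become exactly a Bessel bridge for every $\ve>0$. Writing $V_\ve$ for the volume of the ball of radius $\ve$ around the distinguished point, we obtain
\begin{equation}\label{key}
\E\big[V_\ve(\Db)\,F(\Db)\big]=c_\ve\,\E[F(\D_\ve)],\qquad 0<c_\ve\leq\ve^4,
\end{equation}
where $\D_\ve$ is defined like $\D'$, from a Bessel bridge going from $\ve/\sqrt3$ to $\ve/\sqrt3$. It remains to divide by $V_\ve$, and this requires no limit theorem for volumes. The weight $c_\ve/V_\ve$ is tight by a crude scaling bound. With high probability, it depends only on the part of the forest rooted near $0$. A zero-one law therefore makes it asymptotically independent of $\D'$.

Several ideas come from \cite{LG}: moving the interior point to the boundary, using Yor's absolute continuity relations between Bessel processes, and comparing two forests that agree away from $0$. Lemma \ref{compare} is a version of \cite[Lemma 16]{LG}, and Lemma \ref{local} is close to an argument in \cite[Section 7]{LG}. Metz-Donnadieu \cite{MD}, who takes the construction as known, combines a similar locality property with a zero-one law for a different purpose. The five-dimensional Bessel process appeared earlier in the work of Caraceni and Curien \cite{CC} on the half-plane.

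No result of \cite{LG} is used below, and we do not reprove the theorems of that paper on tubular neighborhoods and on the half-plane. Our only input from planar maps is that the point of minimal label is distributed according to the volume measure. The proof in \cite{LG} also relies on this fact. We need it in the presence of a marked boundary point, so we derive that version from the convergence theorem of \cite{BM}.

Section \ref{sec:prelim} sets up the coding and contains two deterministic lemmas. Section \ref{sec:Bessel} records an identity between Brownian and Bessel bridges. In Section \ref{sec:disk} we define $\Db$ and prove the two facts about its balls that we need. Formula \eqref{key} is established in Section \ref{sec:bias}, and the theorem in Section \ref{sec:unbias}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Snake trajectories}

Let $\S$ be the space of snake trajectories started from $0$ (see \cite[Section 2.1]{LG}). An element $\omega$ of $\S$ has a duration $\sigma(\omega)$ and a lifetime function, which codes a rooted compact $\R$-tree $\t_{(\omega)}$. This tree comes with a contour exploration $p_{(\omega)}:[0,\sigma(\omega)]\to\t_{(\omega)}$, and its volume measure is the image of Lebesgue measure under $p_{(\omega)}$. It also carries continuous labels $\ell_u(\omega)$ that vanish at the root. We set
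$$W_*(\omega):=\min_u\ell_u(\omega),\qquad \|\omega\|:=\max_u|\ell_u(\omega)|.$$

Under the Brownian snake excursion measure $\N_0$, the lifetime function follows the It\^o measure of positive Brownian excursions, with mass $1/(2y)$ for excursions higher than $y$. Given the tree, the labels form a Brownian motion indexed by it. By \cite[Section VI.1]{Zurich},
\begin{equation}\label{hit}
\N_0(W_*\leq -y)=\frac{3}{2y^2},\qquad y>0.
\end{equation}
Throughout the paper, $\nn$ is a Poisson point measure on $[0,1]\times\S$ with intensity $2\,\dd t\,\N_0(\dd\omega)$. It is independent of all the bridges and excursions that we introduce.

\subsection{Compact metric spaces coded by labeled forests}\label{sec:coding}

Let $\M^\bullet$ be the space of isometry classes of pointed compact metric spaces with a finite measure. It is Polish for the Gromov-Hausdorff-Prokhorov distance $d_{\rm GHP}$ \cite{ADH}. We take $d_{\rm GHP}$ to be the infimum, over isometric embeddings into a common space, of the largest of three quantities: the Hausdorff distance, the Prokhorov distance, and the distance between the distinguished points. For $X\in\M^\bullet$, we let $V_\ve(X)$ be the volume of the open ball of radius $\ve$ around the distinguished point.

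A \emph{coding pair} $(h,\mm)$ consists of a continuous function $h:[0,1]\to\R$ with $h(0)=h(1)$ and a point measure $\mm=\sum_i\delta_{(t_i,\omega_i)}$ on $(0,1)\times\S$. We require that the $t_i$ be distinct and dense, that the durations be positive with a finite sum $\Sigma:=\sum_i\sigma(\omega_i)$, and that the heights of the trees and the numbers $\|\omega_i\|$ tend to $0$ along any enumeration. The measure $\nn$ has these properties a.s.

Graft each tree $\t_{(\omega_i)}$ by its root at the point $t_i$ of the circle $[0,1]/\{0=1\}$. With its path metric, the resulting space $\mathfrak H$ is compact. We give it the sum of the volume measures of the trees, and the continuous labels
$$\Lambda_t:=h(t)\quad(t\in[0,1]),\qquad \Lambda_u:=h(t_i)+\ell_u(\omega_i)\quad(u\in\t_{(\omega_i)}).$$
Running the explorations $p_{(\omega_i)}$ in increasing order of the $t_i$, and extending by continuity, produces a loop $(\ee_s)_{0\leq s\leq\Sigma}$ that starts at $0$ and covers $\mathfrak H$. For $u\neq v$, the interval $[|u,v|]$ is the image under $\ee$ of the smallest positively oriented arc of $\R/\Sigma\mathbb Z$ leading from a visit of $u$ to a visit of $v$. We also put $[|u,u|]:=\{u\}$.

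A \emph{chain} from $u$ to $v$ is a sequence $u=u_0,u_1,\ldots,u_p=v$, $p\geq1$, together with a choice of $A_j\in\{[|u_{j-1},u_j|],[|u_j,u_{j-1}|]\}$ for each $j$. It \emph{visits} the points of $A_1\cup\cdots\cup A_p$, and its \emph{cost} is
\begin{equation}\label{cost}
\sum_{j=1}^p\Big(\Lambda_{u_{j-1}}+\Lambda_{u_j}-2\inf_{A_j}\Lambda\Big).
\end{equation}
Let $D(u,v)$ be the infimum of the costs of chains from $u$ to $v$. This is the pseudo-metric of \cite{BM,LG}. The quotient $\mathfrak H/\{D=0\}$, with the induced metric and volume measure, and pointed at the class of $t\in[0,1]$, is an element $\Phi_t(h,\mm)$ of $\M^\bullet$. We write $\Phi:=\Phi_0$. Adding a constant to $h$ leaves these spaces unchanged.

The $j$-th term of \eqref{cost} is at least $|\Lambda_{u_j}-\Lambda_{u_{j-1}}|$. If $w\in A_k$, we apply this bound to all terms with $j\neq k$ and get
\begin{equation}\label{visit}
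\hbox{a chain from $u$ to $v$ that visits $w$ costs at least }\Lambda_u+\Lambda_v-2\Lambda_w.
\end{equation}
When all labels are nonnegative, we also have $D(u,v)\leq\Lambda_u+\Lambda_v$.

For $\delta\in(0,1/2)$, set $J_\delta:=[0,\delta)\cup(1-\delta,1]$. The \emph{$\delta$-near part} of $\mathfrak H$ is the union of $J_\delta$ and the trees rooted in $J_\delta$. Its complement, which is compact, is the \emph{$\delta$-far part}. The next two lemmas say that the far part almost determines the space, whereas the near part determines the volume of small balls around $0$.

\begin{lemma}\label{compare}
Let $(h,\mm)$ and $(h',\mm')$ be coding pairs with nonnegative labels that coincide over $[\delta,1-\delta]$. Suppose that both $\delta$-near parts have volume at most $\alpha$ and labels at most $\alpha$. Then
$$d_{\rm GHP}\big(\Phi(h,\mm),\Phi(h',\mm')\big)\leq2\alpha.$$
\end{lemma}

\begin{proof}
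Primes refer to the second pair. Let each point of the common far part correspond to itself, and let every point of one near part correspond to every point of the other. The labels of corresponding points differ by at most $\alpha$.

Suppose that $u,v$ correspond to $u',v'$, and consider a chain from $u$ to $v$. If it visits only the far part, then it is also a chain from $u'=u$ to $v'=v$ in $\mathfrak H'$, with the same cost. Otherwise, by \eqref{visit}, its cost is at least
$$\Lambda_u+\Lambda_v-2\alpha\geq\Lambda'_{u'}+\Lambda'_{v'}-4\alpha\geq D'(u',v')-4\alpha.$$
By symmetry, $|D(u,v)-D'(u',v')|\leq4\alpha$. The two quotients can thus be embedded in a common space with corresponding points at distance at most $2\alpha$ \cite[proof of Theorem 7.3.25]{BBI}. The distinguished points correspond to each other. Up to masses at most $\alpha$, the two volume measures are images of the same measure on the far part. All three quantities defining $d_{\rm GHP}$ are therefore at most $2\alpha$.
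\end{proof}

If all the points $u_j$ of a chain lie in the $\delta$-near part, define its \emph{local cost} by \eqref{cost}, with each $A_j$ replaced by its intersection with the $\delta$-near part. Let $V^\delta_\ve(h,\mm)$ be the volume of the set of points that can be reached from $0$ by such a chain with local cost less than $\ve$. This quantity depends only on the restrictions of $h$ to $J_\delta$ and of $\mm$ to $J_\delta\times\S$.

\begin{lemma}\label{local}
If all labels in the $\delta$-far part are at least $h(0)+\ve$, then $V_\ve(\Phi(h,\mm))=V_\ve^\delta(h,\mm)$.
\end{lemma}

\begin{proof}
Both costs dominate $\sum_j|\Lambda_{u_j}-\Lambda_{u_{j-1}}|$. So, if a chain starts from $0$ and either of its costs is less than $\ve$, then $\Lambda_{u_j}<h(0)+\ve$ for every $j$. All the $u_j$ then lie in the near part, and the far part does not affect the infima in \eqref{cost}. Hence both costs are defined and they are equal.
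\end{proof}

\section{An identity for the five-dimensional Bessel bridge}\label{sec:Bessel}

Let $B$ and $\beta$ be standard Brownian bridges from $0$ to $0$ over $[0,1]$, with values in $\R$ and $\R^5$ respectively. Then $\bb:=|\beta|$ is a five-dimensional Bessel bridge from $0$ to $0$, and it is a.s.\ positive on $(0,1)$. We write $B^{x,y}_t:=B_t+(1-t)x+ty$, and define $\beta^{x,y}$ in the same way.

Fix a point $\theta_0$ of the unit sphere $S^4\subset\R^5$, and let $\dd\theta$ be the surface measure on $S^4$, which has mass $8\pi^2/3$. Given $\ve>0$, we always write $a:=\ve/\sqrt3$. Let $\Theta_\ve$ be a random point of $S^4$, independent of $(\beta,\nn)$, with density proportional to $\exp(-a^2|\theta-\theta_0|^2/2)$. We set
$$\bb^\ve:=\big|\beta^{a\theta_0,a\Theta_\ve}\big|,\qquad 
c_\ve:=\frac{a^4}{4\pi^2}\int_{S^4}\dd\theta\,e^{-a^2|\theta-\theta_0|^2/2}.$$
Thus $\bb^\ve$ is a five-dimensional Bessel bridge from $a$ to $a$, and $0<c_\ve\leq\frac23a^4\leq\ve^4$. For a continuous path $\w:[0,1]\to\R$, let
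$$K(\w):=\one_{\{\min\w>0\}}\exp\Big(-\int_0^1\frac{\dd t}{\w(t)^2}\Big).$$

\begin{lemma}\label{Bessel}
For every nonnegative measurable function $G$ on $C([0,1],\R)$,
$$\E[K(a+B)\,G(a+B)]=c_\ve\,\E[G(\bb^\ve)].$$
\end{lemma}

\begin{proof}
Let $\xi$ and $\Xi$ be Brownian motions indexed by $[0,1]$, started from $a\in\R$ and $a\theta_0\in\R^5$ respectively. The absolute continuity relations between Bessel processes (\cite{Yor}, \cite[Exercise XI.1.22]{RY}) state that, for every nonnegative measurable $G$,
$$\E[K(\xi)\,G(\xi)]=\E\big[a^2\,|\Xi_1|^{-2}\,G(|\Xi|)\big].$$
It is enough to prove the lemma when $G$ is bounded and continuous. Multiply $G$ by an arbitrary function of the endpoint, condition on $\xi_1$ and $\Xi_1$, and use polar coordinates. This gives, for almost every $z>0$,
$$\frac{e^{-(z-a)^2/2}}{\sqrt{2\pi}}\,\E\big[K(B^{a,z})\,G(B^{a,z})\big]
=\frac{a^2z^2}{(2\pi)^{5/2}}\int_{S^4}\dd\theta\,e^{-|z\theta-a\theta_0|^2/2}\,\E\big[G(|\beta^{a\theta_0,z\theta}|)\big].$$
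The function $K$ is bounded and is continuous at every path with nonzero minimum, and $\min B^{a,z}\neq0$ a.s. Both sides are therefore continuous in $z>0$, and we may take $z=a$.
\end{proof}

\section{The free Brownian disk pointed at a boundary point}\label{sec:disk}

From now on, $\Sigma$ is the total duration of the atoms of $\nn$. By It\^o's excursion theory, it is distributed as the hitting time of $-1$ by linear Brownian motion. In particular, $\E[\Sigma^{-1}]=1$ and $\E[\Sigma^{-2}]=3$.

Let $\be$ be a normalized Brownian excursion. The space coded by $(\sqrt3\,\be,\nn)$, pointed at the minimal label, is the free pointed Brownian disk of perimeter $1$. Forgetting this point and weighting by $\Sigma^{-1}$ gives the free Brownian disk. The uniform measure on the boundary is the image of Lebesgue measure on $[0,1]$. The definition in \cite[Section 6]{LG} thus reads as follows.

\begin{definition}\label{def}
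The free Brownian disk of perimeter $1$ pointed at a uniform boundary point is the random element $\Db$ of $\M^\bullet$ such that, for every nonnegative measurable $F$,
$$\E[F(\Db)]=\E\Big[\frac1\Sigma\int_0^1\dd t\,F\big(\Phi_t(\sqrt3\,\be,\nn)\big)\Big].$$
\end{definition}

By Vervaat's theorem \cite{Vervaat}, we may take $\be_t=B_{\tau+t}-B_\tau$, where $\tau$ is the time of the minimum of $B$ and time is read modulo $1$. If $U$ is an independent uniform variable, then $\tau+U$ is independent of $B$, so that $(\be_{U+t}-\be_U)_{0\leq t\leq1}$ is a Brownian bridge. Since the law of $\nn$ is invariant under rotations of the circle, we get
\begin{equation}\label{bridgeform}
\E[F(\Db)]=\E[\Sigma^{-1}F(\X)],\qquad\hbox{where }\X:=\Phi(\sqrt3\,B,\nn).
\end{equation}
In this section and the next, $\Lambda$, $\ee$ and $D$ refer to the pair $(\sqrt3\,B,\nn)$, and $\Lambda_*:=\min\Lambda$.

The distance from $0$ to the point of minimal label is $-\Lambda_*$. The next lemma expresses the fact that, given $\X$, this point is sampled from the volume measure. Its proof is the usual re-rooting argument (as in \cite{BM}), in which we keep track of the root.

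\begin{lemma}\label{reroot}
For every $\ve>0$ and every nonnegative measurable function $F$ on $\M^\bullet$,
$$\E\big[V_\ve(\Db)\,F(\Db)\big]=\E\big[F(\X)\,\one_{\{\Lambda_*>-\ve\}}\big].$$
\end{lemma}

\begin{proof}
Fix $r>0$ and let $l_n:=\lfloor\sqrt{2n}\rfloor$. Consider quadrangulations with $\lfloor rn\rfloor$ inner faces, a boundary of length $2l_n$, and a marked vertex. Along the boundary, the distance to the marked vertex makes $l_n$ steps up and $l_n$ steps down. Let $(Q_n,v_n)$ be uniform among such maps rooted at a down step.

The Bouttier-Di Francesco-Guitter bijection (see \cite[Section 3]{BM} and \cite[Section 2]{Bet}) codes $(Q_n,v_n)$ by a uniform labeled forest of $l_n$ trees. Its vertices are those of $Q_n$ other than $v_n$, its first tree is planted at the origin of the root step, and its labels are the distances to $v_n$ up to an additive constant. The other $2l_n-1$ up and down steps occur in uniformly random order.

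Let $d_n$ be the graph distance multiplied by $(8n/9)^{-1/4}$. For $s\in[0,r]$, let $x_n(s)$ be the vertex reached after a fraction $s/r$ of the contour exploration of the forest. According to \cite[Equation (26) and Theorem 20]{BM}, rescaled to volume $r$, the height of the forest is $O(\sqrt n)$ in probability and
\begin{equation}\label{BMconv}
\Big(d_n(v_n,x_n(s))-d_n(v_n,x_n(0)),\ d_n(x_n(s),x_n(t))\Big)_{s,t\in[0,r]}
\longrightarrow\big(\Lambda_{\ee_s},D(\ee_s,\ee_t)\big)_{s,t\in[0,r]}
\end{equation}
in distribution for the uniform norm, the limit being taken under $\P(\cdot\mid\Sigma=r)$.

We now equip $Q_n$ with a root and a measure that carry no information about $v_n$. Match each down step with the first subsequent up step, in cyclic order, that returns to its starting level. This is a bijection between down steps and up steps. Re-root $Q_n$ at its root step or at the matching up step according to a fair coin, and let $o_n$ be the origin of the new root. The result is uniform among \emph{all} rooted and marked quadrangulations of the given size. Hence $v_n$ is a uniform vertex given the re-rooted map. The steps that follow the old root converge in finite-dimensional distributions to those of a simple random walk. By recurrence, the number of boundary edges from $x_n(0)$ to $o_n$ is tight, and so $d_n(o_n,x_n(0))\to0$ in probability.

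Let $m_n$ be the uniform measure of total mass $r$ on the vertices of $Q_n$. The first $k$ steps of the contour exploration visit $k/2$ distinct vertices, up to an error bounded by $1+l_n$ plus the height of the forest. Apart from the mass at $v_n$, the measure $m_n$ is therefore the image under $x_n$ of a measure on $[0,r]$, carried by the first visit times, that converges weakly to Lebesgue measure in probability.

Let $\X_n\in\M^\bullet$ be the vertex set of $Q_n$ equipped with $d_n$, $m_n$ and $o_n$. Apply Skorokhod's representation to \eqref{BMconv}, and let $x_n(s)$ correspond to $\ee_s$. Since $v_n$ is adjacent to the vertices of minimal label in the forest, the last two paragraphs show that $(\X_n,d_n(o_n,v_n))$ converges in distribution to $(\X,-\Lambda_*)$ under $\P(\cdot\mid\Sigma=r)$. For bounded continuous $F$ and $g$, we have
$$\E\big[F(\X_n)\,g(d_n(o_n,v_n))\big]=\E\Big[F(\X_n)\,\frac1r\int m_n(\dd x)\,g(d_n(o_n,x))\Big],$$
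and the integral is a continuous function of $\X_n$. Letting $n\to\infty$, and then integrating over $r$, we obtain
$$\E[F(\X)\,g(-\Lambda_*)]=\E\Big[F(\X)\,\frac1\Sigma\int\mathrm{Vol}(\dd x)\,g(D(0,x))\Big].$$
This extends to nonnegative measurable $F$ and $g$. Take $g=\one_{[0,\ve)}$ and use \eqref{bridgeform}.
\end{proof}

The following rough bound is the only estimate on volumes that we need.

\begin{lemma}\label{volume}
We have $\displaystyle\lim_{\eta\to0}\ \sup_{0<\ve\leq1}\P\big(V_\ve(\Db)<\eta\,\ve^4\big)=0$.
\end{lemma}

\begin{proof}
By \eqref{bridgeform} and the Cauchy-Schwarz inequality, we may replace $\Db$ by $\X$. Write $(t_i,\omega_i)$ for the atoms of $\nn$. For $s\in(0,1)$, let $H_s$ be the union of $[0,s]$ and the trees rooted there. By scaling, the volume of $H_s$ is distributed as $s^2\Sigma$. Labels on $H_s$ are bounded in absolute value by
$$M_s:=\sqrt3\,\max_{t\leq s}|B_t|+\max_{t_i\leq s}\|\omega_i\|.$$
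For $u\in H_s$ we have $[|0,u|]\subset H_s$, and hence $D(0,u)\leq3M_s$.

Writing $B_t=\xi_t-t\xi_1$ for a standard Brownian motion $\xi$, Doob's inequality gives $\E[\max_{t\leq s}B_t^2]\leq10s$. By \eqref{hit} and symmetry, $\P(\max_{t_i\leq s}\|\omega_i\|\geq y)\leq6s/y^2$. Thus $\P(3M_s\geq\ve)\leq Cs/\ve^2$ for a numerical constant $C$. For $\eta<1$, the choice $s=\eta^{1/3}\ve^2$ yields
$$\P\big(V_\ve(\X)<\eta\,\ve^4\big)\leq C\eta^{1/3}+\P(\Sigma<\eta^{1/3}),$$
which does not depend on $\ve$ and tends to $0$ with $\eta$.
\end{proof}

\section{Biasing by the volume of a ball}\label{sec:bias}

Let $\w:[0,1]\to\R_+$ be continuous and positive on $(0,1)$, with $\w(0)=\w(1)$. We keep only the trees whose labels stay positive when the circle is labeled by $\sqrt3\,\w$, by setting
$$\nn^{\w}(\dd t\,\dd\omega):=\one_{\{\sqrt3\,\w(t)+W_*(\omega)>0\}}\,\nn(\dd t\,\dd\omega),\qquad
\Phi^+(\w):=\Phi(\sqrt3\,\w,\nn^\w).$$
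Only finitely many atoms are removed over any compact subinterval of $(0,1)$, so $(\sqrt3\,\w,\nn^\w)$ is a coding pair. The spaces described in the introduction are
$$\D':=\Phi^+(\bb),\qquad\D_\ve:=\Phi^+(\bb^\ve).$$

\begin{proposition}\label{bias}
For every $\ve>0$ and every nonnegative measurable function $F$ on $\M^\bullet$,
$$\E\big[V_\ve(\Db)\,F(\Db)\big]=c_\ve\,\E[F(\D_\ve)].$$
\end{proposition}

\begin{proof}
Adding $\ve$ to all labels shows that $\X=\Phi(\sqrt3\,(a+B),\nn)$. The event $\{\Lambda_*>-\ve\}$ holds exactly when $a+B$ is positive and $\nn=\nn^{a+B}$, and in that case $\X=\Phi^+(a+B)$.

Condition on $B$ and suppose that $a+B$ is positive. Then $\nn-\nn^{a+B}$ is a Poisson measure independent of $\nn^{a+B}$. By \eqref{hit}, its intensity has total mass
$$2\int_0^1\dd t\,\N_0\big(W_*\leq-\sqrt3\,(a+B_t)\big)=\int_0^1\frac{\dd t}{(a+B_t)^2},$$
so it vanishes with probability $K(a+B)$. Using Lemma \ref{Bessel}, we get
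$$\E\big[F(\X)\,\one_{\{\Lambda_*>-\ve\}}\big]=\E\big[K(a+B)\,F(\Phi^+(a+B))\big]=c_\ve\,\E[F(\D_\ve)],$$
and Lemma \ref{reroot} gives the result.
\end{proof}

\rem Taking $F=1$ gives the exact mean volume $\E[V_\ve(\Db)]=c_\ve$, which is equivalent to $\frac{2}{27}\ve^4$ as $\ve\to0$.

\section{Removing the bias}\label{sec:unbias}

We first show that $\D_\ve$ converges to $\D'$ and that, in the limit, it decouples from the volume of its $\ve$-ball.

\begin{proposition}\label{decouple}
Let $F$ be a bounded continuous function on $\M^\bullet$ such that $\E[F(\D')]=0$. For any measurable functions $\varphi_\ve:\R_+\to[0,1]$,
$$\lim_{\ve\to0}\E\big[F(\D_\ve)\,\varphi_\ve(V_\ve(\D_\ve))\big]=0.$$
\end{proposition}

\begin{proof}
Let $\ve<1/2$. Recall that $\bb^\ve=|\beta+f_\ve|$, with $f_\ve(t):=a(1-t)\theta_0+at\Theta_\ve$. We move this drift close to the endpoints by setting
$$\wt f_\ve(t):=a\Big(1-\frac t\ve\Big)^+\theta_0+a\Big(1-\frac{1-t}\ve\Big)^+\Theta_\ve,\qquad
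\wt\bb^\ve:=|\beta+\wt f_\ve|,\qquad\wt\D_\ve:=\Phi^+(\wt\bb^\ve).$$
The function $\wt f_\ve-f_\ve$ vanishes at $0$ and $1$, and
$$q_\ve:=\int_0^1|\wt f'_\ve(t)-f'_\ve(t)|^2\,\dd t\leq\frac{4a^2}\ve+8a^2\leq3\ve.$$
By the Cameron-Martin theorem, the conditional laws of $\beta+\wt f_\ve$ and $\beta+f_\ve$ given $\Theta_\ve$ are equivalent, with a density distributed as $\exp(\sqrt{q_\ve}\,Z-q_\ve/2)$ for a standard normal $Z$. So $\wt\bb^\ve$ is a.s.\ positive, and the total variation distance between the laws of $\wt\D_\ve$ and $\D_\ve$ tends to $0$. We may therefore replace $\D_\ve$ by $\wt\D_\ve$ in the statement.

The coding pairs of $\wt\D_\ve$ and $\D'$ coincide over $[\ve,1-\ve]$. Write $(t_i,\omega_i)$ for the atoms of $\nn$. Since $|\wt f_\ve|\leq a$, the labels and the volumes of both $\ve$-near parts are bounded by
$$\ve+\sqrt3\,\sup_{t\in J_\ve}\bb_t+\sup_{t_i\in J_\ve}\|\omega_i\|+\sum_{t_i\in J_\ve}\sigma(\omega_i),$$
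which tends to $0$ a.s. By Lemma \ref{compare} and dominated convergence,
\begin{equation}\label{conv}
\lim_{\ve\to0}\E\big[|F(\wt\D_\ve)-F(\D')|\big]=0.
\end{equation}

Next fix $\delta\in(0,1/3)$. Let $\g_\delta$ be the $\sigma$-field generated by the restrictions of $\beta$ to $J_\delta$ and of $\nn$ to $J_\delta\times\S$. For $\ve<\delta$, the coding pairs of $\wt\D_\ve$ and $\D'$ have the same $\delta$-far part. Labels on this compact set are positive, so their minimum $\lambda_\delta$ is positive, and it does not depend on $\ve$. Since $\sqrt3\,\wt\bb^\ve_0=\ve$, Lemma \ref{local} shows that $\varphi_\ve(V_\ve(\wt\D_\ve))$ coincides, on the event $\{\lambda_\delta\geq2\ve\}$, with
$$Y_\ve:=\varphi_\ve\Big(V^\delta_\ve\big(\sqrt3\,\wt\bb^\ve,\nn^{\wt\bb^\ve}\big)\Big).$$
The variable $Y_\ve$ takes values in $[0,1]$ and is measurable with respect to $\g_\delta\vee\sigma(\Theta_\ve)$. As $\Theta_\ve$ is independent of $(\beta,\nn)$, we have $\E[F(\D')Y_\ve]=\E[\E[F(\D')\mid\g_\delta]\,Y_\ve]$. Together with \eqref{conv}, this gives
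\begin{equation}\label{limsup}
\limsup_{\ve\to0}\Big|\E\big[F(\wt\D_\ve)\,\varphi_\ve(V_\ve(\wt\D_\ve))\big]\Big|
=\limsup_{\ve\to0}\big|\E[F(\D')Y_\ve]\big|\leq\E\Big[\big|\E[F(\D')\mid\g_\delta]\big|\Big].
\end{equation}

Finally, the $\sigma$-field $\bigcap_{\delta>0}\g_\delta$ is trivial. Indeed, the law of $(\beta_t,\beta_{1-t})_{0\leq t\leq1/3}$ is absolutely continuous with respect to that of two independent Brownian motions, so it suffices to check triviality in the latter case. There, the Brownian increments and the restrictions of $\nn$ over the sets $J_{2^{-k}}\setminus J_{2^{-k-1}}$, $k\geq2$, form an independent sequence, and Kolmogorov's zero-one law applies. By backward martingale convergence, the right-hand side of \eqref{limsup} tends to $|\E[F(\D')]|=0$ as $\delta\to0$.
\end{proof}

\begin{theorem}[Le Gall \cite{LG}]\label{main}
Let $\bb$ be a five-dimensional Bessel bridge from $0$ to $0$ over $[0,1]$. Given $\bb$, let $\nn'$ be a Poisson point measure on $[0,1]\times\S$ with intensity
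$$2\,\one_{\{W_*(\omega)\geq-\sqrt3\,\bb_t\}}\,\dd t\,\N_0(\dd\omega).$$
Then the pointed compact measure metric space $\Phi(\sqrt3\,\bb,\nn')$ has the law of $\Db$, the free Brownian disk of perimeter $1$ pointed at a uniform boundary point.
\end{theorem}

\begin{proof}
By \eqref{hit}, $\N_0(W_*=-y)=0$ for every $y>0$. Hence $(\bb,\nn')$ has the law of $(\bb,\nn^\bb)$, and the space in the theorem has the law of $\D'$. Let $F$ be continuous on $\M^\bullet$, with $|F|\leq1$ and $\E[F(\D')]=0$. It is enough to show that $\E[F(\Db)]=0$.

Fix $\eta>0$. Set $\varphi_\ve(x):=\eta\,c_\ve/x$ if $x\geq\eta\,\ve^4$, and $\varphi_\ve(x):=0$ otherwise. Since $c_\ve\leq\ve^4$, this function takes values in $[0,1]$. Proposition \ref{bias} extends to bounded functions by linearity. Applying it to $F\cdot\varphi_\ve(V_\ve)$ and dividing by $\eta\,c_\ve$, we get
$$\E\big[F(\Db)\,\one_{\{V_\ve(\Db)\geq\eta\ve^4\}}\big]=\frac1\eta\,\E\big[F(\D_\ve)\,\varphi_\ve(V_\ve(\D_\ve))\big].$$
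The right-hand side tends to $0$ as $\ve\to0$, by Proposition \ref{decouple}. Consequently,
$$\big|\E[F(\Db)]\big|\leq\sup_{0<\ve\leq1}\P\big(V_\ve(\Db)<\eta\,\ve^4\big).$$
Letting $\eta\to0$ and using Lemma \ref{volume}, we conclude that $\E[F(\Db)]=0$.
\end{proof}

\end{document}
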